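\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{problem}[lemma]{Problem}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\eps}{\varepsilon}

\title{Finite rank and periodicity\\ of Gale--Robinson sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the conjecture that Gale--Robinson sequences of any order have finite rank, and we compute the rank of the general sequence of each type. It follows that integer Gale--Robinson sequences are eventually periodic modulo every positive integer. The proof uses a Lax representation whose spectral parameters come from a scaling invariance, together with a deformation of the spectral curve of the constant sequence. We also show that the general Somos-$N$ sequence has infinite rank for every $N\ge 8$.
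\end{abstract}

\tableofcontents

\section{Introduction}

Somos recurrences are the quadratic relations
\begin{equation}\label{somos}
x_nx_{n+N}=\sum_{p\in S}\varkappa_p\,x_{n+p}x_{n+N-p},\qquad n\in\Z,
\end{equation}
where $S\subset\{1,\dots,\lfloor N/2\rfloor\}$. When $S$ is the whole set, one speaks of the Somos-$N$ recurrence. For $N=4,5,6,7$, unit coefficients and unit initial values generate only integers, although each step requires a division, while for $N=8$ fractions appear \cite{Gale}. Gale and Robinson singled out the family
\begin{equation}\label{GR}
x_nx_{n+N}=\sum_{i=1}^3\alpha_i\,x_{n+p_i}x_{n+N-p_i},\qquad N=p_1+p_2+p_3,
\end{equation}
whose {\it type} $(p_1,p_2,p_3)$ is any triple of positive integers. It contains the four recurrences above as the types $(1,1,2)$, $(1,2,2)$, $(1,2,3)$, $(1,2,4)$. Fomin and Zelevinsky \cite{FZ} proved that its terms are Laurent polynomials in the initial values over $\Z[\alpha_1,\alpha_2,\alpha_3]$, which explains the integrality.

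In low orders much more is known. Solutions of orders 4 and 5 are expressed through the Weierstrass sigma function \cite{Hone4,Hone5}, and those of order 6 through a sigma function of genus two \cite{FH}. The addition formulas for these functions give infinitely many quadratic identities between distant terms. Such identities are measured by the numbers
$$
R_e(x):=\operatorname{rank}\,\bigl(x_{m+n+e}\,x_{m-n}\bigr)_{m,n\in\Z},\qquad e=0,1,
$$
and $x$ is said to have {\it finite rank} if both are finite, cf.\ \cite{AB,Ust}. For instance, if $R_0(x)<\infty$, then the subsequence of $x$ along any arithmetic progression again satisfies a quadratic relation of Somos type.

Finiteness of the rank is known in orders 4 and 5 \cite{Hone4,Hone5,PS}, in order 6 \cite{FH}, and, by recent work of Beluhov, in order 7 \cite{Bel}. For Gale--Robinson sequences of arbitrary order it has been conjectured, see \cite{Ust,Bel}. As far as we know, it was open for the three-term recurrences of every order $N\ge8$.

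In this paper we prove the conjecture and find the exact ranks. If the $p_i$ have a common factor, then (\ref{GR}) splits into independent recurrences, so we assume throughout that $\gcd(p_1,p_2,p_3)=1$. Put
$$
d_1=\gcd(p_2,p_3),\qquad d_2=\gcd(p_1,p_3),\qquad d_3=\gcd(p_1,p_2).
$$
Let $d_0=2$ if all $p_i$ are odd and $d_0=1$ otherwise, and set
\begin{equation}\label{h}
h=\tfrac12\,(N+2-d_0-d_1-d_2-d_3).
\end{equation}
A {\it Gale--Robinson sequence} is a solution of (\ref{GR}) with nonzero terms; its coefficients $\alpha_i$ are allowed to vanish. The {\it general} sequence is the one whose coefficients and initial values are independent variables over $\Q$.

\begin{thma}{\rm ({\bf = Theorem \ref{thm:rank}})}
Every Gale--Robinson sequence over any field satisfies
$$
R_0\le 2^h\prod_{i=0}^3\bigl(\lfloor d_i/2\rfloor+1\bigr),\qquad
R_1\le 2^h\prod_{i=0}^3\lceil d_i/2\rceil .
$$
For the general sequence both inequalities are equalities.
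\end{thma}

Here are some values. The first four columns are the Somos-4, \dots, Somos-7 recurrences.
$$
\begin{array}{||c||c|c|c|c|c|c||}
\hline
\text{type}&(1,1,2)&(1,2,2)&(1,2,3)&(1,2,4)&(1,2,5)&(1,5,10)\\ \hline
h&1&1&2&2&3&5\\ \hline
R_0,\ R_1&2,\ 2&4,\ 2&4,\ 4&8,\ 4&8,\ 8&96,\ 96\\ \hline
\end{array}
$$

Our construction resembles the scheme by which Khesin and Soloviev \cite{KS} integrated higher pentagram maps. One encodes the system by linear difference equations, finds a scaling of their coefficients that does not affect the dynamics, and takes this scaling as a spectral parameter. Solutions are then recovered from a curve and a line bundle on it, and time acts on the bundle by a shift. In our case the scaling has two essential parameters. We study the spectral curve of a single sequence, $x_n\equiv1$, and then deform it.

\begin{thma}{\rm ({\bf = Theorems \ref{thm:floquet}, \ref{thm:open}})}
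For a nonempty open set of coefficients and initial values in $\C^{N+3}$, the recurrence (\ref{GR}) is solved by
$$
x_n=C^{n^2}B^n\,g^{(0)}_ng^{(1)}_ng^{(2)}_ng^{(3)}_n\,\Theta(k_1^nY_1,\dots,k_h^nY_h),
$$
where $g^{(i)}$ is $d_i$-periodic and $\Theta$ is a theta function of $h$ multiplicative variables.
\end{thma}

The set here is open in the classical topology. This suffices for Theorem A, since a bound on the rank is a Zariski closed condition.

\begin{remark}
Several ingredients are well known. The recurrence (\ref{GR}) is a reduction of Miwa's discrete BKP equation \cite{Miwa}, and our linear problem is the corresponding reduction of the discrete Moutard system \cite{NS}. Fedorov and Hone \cite{FH} used it in order 6. Solutions of BKP equations in Prym theta functions were constructed in \cite{DJKM,Dol,GK}. The closest general result to Theorem B is George's spectral transform for biperiodic resistor networks \cite{Geo}. Opening the double points of a rational spectral curve, and doing so with Schottky groups, are standard techniques \cite{Kri,BBEIM}. What we add is that this can be done within the constant-coefficient recurrence (\ref{GR}) of every type, that the resulting family has full dimension, and that its frequencies are independent. The last fact gives the exact rank.
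\end{remark}

Robinson \cite{Rob} proved that the Somos-4 and Somos-5 sequences are periodic modulo every integer, and left higher orders open. Ustinov \cite{Ust} showed that periodicity can be deduced from finiteness of the rank, and settled Somos-6 in this way. Theorem A gives all orders at once.

\begin{thma}{\rm ({\bf = Theorem \ref{thm:periodic}})}
Every Gale--Robinson sequence of integers is eventually periodic modulo every positive integer.
\end{thma}

Finally, we show that three terms on the right-hand side is the limit.

\begin{thma}{\rm ({\bf = Theorem \ref{thm:infinite}})}
If $|S|\ge4$, the general solution of (\ref{somos}) has infinite rank. Thus, for $N\ge4$, the general Somos-$N$ sequence has finite rank if and only if $N\le7$.
\end{thma}

\section{Review of Somos recurrences and their rank}\label{sec:review}

Here we collect the elementary facts used below.

\medskip

a) {\it Specialization.} Let $X_n$ be the general solution of (\ref{somos}) or (\ref{GR}). Its terms are nonzero rational functions, since no subtraction occurs in computing them in either direction.

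\begin{lemma}\label{lem:spec}
If $x$ is a solution with nonzero terms over a field $K$, for arbitrary values of the coefficients, then $R_e(x)\le R_e(X)$.
\end{lemma}

\begin{proof}
Substituting the coefficients and initial values of $x$ maps a polynomial ring over $\Z$ to $K$. Localize this ring at the kernel. By induction in both directions, $X_n$ is a unit of the local ring and maps to $x_n$. Hence any minor that vanishes for $X$ vanishes for $x$.
\end{proof}

b) {\it Symmetries.} Multiplication of $x_n$ by $B^n$ preserves (\ref{GR}). So does multiplication by a $d_i$-periodic sequence for $0\le i\le3$, because the unordered pairs $\{0,N\}$ and $\{p_j,N-p_j\}$ all coincide modulo $d_i$. Multiplication by $C^{n^2}$ replaces $\alpha_i$ with $C^{2p_i(N-p_i)}\alpha_i$. Note that $d_0,\dots,d_3$ are pairwise coprime.

\medskip

c) {\it Ranks of the symmetry factors.} For a termwise product one has $R_e(xx')\le R_e(x)R_e(x')$. The sequence $C^{n^2}B^n$ has $R_0=R_1=1$. For the periodic factors put
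$$
\rho_0(d)=\lfloor d/2\rfloor+1,\qquad \rho_1(d)=\lceil d/2\rceil .
$$

\begin{lemma}\label{lem:periodic}
Let $g=g^{(0)}g^{(1)}g^{(2)}g^{(3)}$, where $g^{(i)}$ is a $d_i$-periodic sequence of nonzero complex numbers. The maximal value of $R_e(g)$ is $\prod_{i=0}^3\rho_e(d_i)$.
\end{lemma}

\begin{proof}
By the Chinese remainder theorem, the matrix $(g_{m+n+e}g_{m-n})$ over a full period is the Kronecker product of the matrices of the factors. So it is enough to treat one $d$-periodic sequence. The $n$th column depends only on the class of $n\in\Z/d$ under $n\sim-n-e$, and there are $\rho=\rho_e(d)$ classes.

For the lower bound take $g_n=\exp(t\zeta^n)$, where $\zeta$ is a primitive $d$th root of unity. The entries become $\exp(t\zeta^my_n)$ with $y_n=\zeta^{n+e}+\zeta^{-n}$, and the $y_n$ are distinct for distinct classes. Take $\rho$ consecutive rows and one column from each class. In this minor the coefficient of $t^{\rho(\rho-1)/2}$ is a nonzero multiple of a product of two nonzero Vandermonde determinants.
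\end{proof}

\section{A Lax representation for Gale--Robinson recurrences}

In this section and the next we work over $\C$. The word ``generic'' means outside a countable union of proper analytic subsets.

\subsection{Scaling transformations and the linear problem}

Let $c_{ij}=-c_{ji}$, for $i\ne j$ in $\{1,2,3\}$, be nonzero constants. Given a sequence $x$ with nonzero terms, put
\begin{equation}\label{weights}
u^{ij}_n=c_{ij}\,\frac{x_{n+p_i}x_{n+p_j}}{x_nx_{n+p_i+p_j}},\qquad
\alpha_i=\prod_{j\ne i}c_{ij}.
\end{equation}
Consider the linear difference equations
\begin{equation}\label{lax}
s_is_j\,\varphi_{n+p_i+p_j}-\varphi_n=u^{ij}_n\bigl(s_i\varphi_{n+p_i}-s_j\varphi_{n+p_j}\bigr),\qquad i\ne j,\quad n\in\Z .
\end{equation}
For $s=(1,1,1)$ this is the reduced Moutard system, and an arbitrary $s\in(\C^*)^3$ rescales its coefficients. The equations give three expressions for $\varphi_{n+N}$ through $\varphi_n$ and $\varphi_{n+p_1},\varphi_{n+p_2},\varphi_{n+p_3}$. We call the system {\it compatible} if these expressions are formally identical.

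\begin{proposition}\label{prop:lax}{\bf (The scaling invariance)}
For any $s$, the system (\ref{lax}) is compatible if and only if $x$ satisfies (\ref{GR}). Moreover, (\ref{GR}) holds at a given $n$ as soon as (\ref{lax}) has, for some $s$, a solution with $s_1\varphi_{n+p_1}\ne s_2\varphi_{n+p_2}$.
\end{proposition}

\begin{proof}
Fix $n$ and set
$$
\psi_i=s_i\varphi_{n+p_i},\qquad
\omega_i=\alpha_i\,\frac{x_{n+p_i}x_{n+N-p_i}}{x_nx_{n+N}} .
$$
By (\ref{weights}), $u^{12}_{n+p_3}u^{13}_n=\omega_1$ and $u^{12}_{n+p_3}u^{23}_n=-\omega_2$. Apply the equation with $(i,j)=(1,2)$ at $n+p_3$, and then those with $(1,3)$ and $(2,3)$ at $n$. This gives
\begin{align*}
s_1s_2s_3\,\varphi_{n+N}&=\psi_3+\omega_1(\psi_1-\psi_3)+\omega_2(\psi_2-\psi_3)\\
&=\sum_i\omega_i\psi_i+\Bigl(1-\sum_i\omega_i\Bigr)\psi_3 .
\end{align*}
The other two expressions have $\psi_1$ or $\psi_2$ in place of the last $\psi_3$. Both claims follow, since (\ref{GR}) reads $\sum\omega_i=1$.
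\end{proof}

The scalings $s_i=k^{p_i}$ are trivial, as they are absorbed by $\varphi_n\to k^n\varphi_n$. Thus the spectral parameters range over the two-dimensional torus
$$
\T=(\C^*)^3/\{(k^{p_1},k^{p_2},k^{p_3}):k\in\C^*\}.
$$

\begin{definition}
A nonzero solution of (\ref{lax}) is called a {\it Floquet--Bloch solution}. The {\it spectral curve} of a Gale--Robinson sequence is the set of points of $\T$ at which such a solution exists.
\end{definition}

\subsection{The spectral curve of the constant sequence}

For generic $a=(a_1,a_2,a_3)\in\C^3$ put
\begin{equation}\label{rational}
c_{ij}=\frac{a_i+a_j}{a_i-a_j},\qquad s^0_i(z)=\frac{z+a_i}{z-a_i}.
\end{equation}
Then $s^0_is^0_j-1=c_{ij}(s^0_i-s^0_j)$. Hence $\varphi_n\equiv1$ solves (\ref{lax}) for $x_n\equiv1$ and $s=s^0(z)$, so that $s^0$ maps the $z$-line to the spectral curve of the constant sequence.

Let $\beta_1=a_1(a_2^2-a_3^2)$, and define $\beta_2,\beta_3$ by cyclic permutation. A direct calculation gives
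\begin{equation}\label{beta}
\sum_i\beta_i=(a_1-a_2)(a_2-a_3)(a_3-a_1),\qquad
1-\alpha_i=\frac{2\beta_i}{\beta_1+\beta_2+\beta_3}.
\end{equation}
In particular $\sum\alpha_i=1$.

The map $a\mapsto\alpha$ is dominant onto this plane. Indeed, given a generic point of the plane, choose $c_{ij}$ satisfying the second formula in (\ref{weights}). The equality $\sum\alpha_i=1$ says that the product of $(c_{ij}+1)/(c_{ij}-1)$ over $ij=12,23,31$ equals $1$, so these three numbers are ratios $a_i/a_j$. By (\ref{beta}), a generic $a$ therefore gives a generic point $(\beta_1:\beta_2:\beta_3)$.

Two points $z,w$ have the same image in $\T$ if, for some $k$,
\begin{equation}\label{node}
s^0_i(z)/s^0_i(w)=k^{p_i},\qquad i=1,2,3 .
\end{equation}

\begin{theorem}\label{thm:nodes}
For generic $a$, the system (\ref{node}) has solutions $(z_r,w_r,k_r)$, $1\le r\le h$, with the following properties:
\begin{itemize}
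\item[i)] the numbers $k_1,\dots,k_h$ are multiplicatively independent;
\item[ii)] the $4h$ points $\pm z_r,\pm w_r$ are distinct and differ from $0,\infty,\pm a_i$;
\item[iii)] the Jacobian of (\ref{node}) with respect to $(z,w,k)$ is nonzero at each of these solutions.
\end{itemize}
\end{theorem}

For the type $(1,1,1)$ we have $h=0$ and there is nothing to prove, so assume that the $p_i$ are not all equal. We first describe the zeros of the function
$$
\Phi(k)=\sum_{i=1}^3\beta_iT_i(k),\qquad T_i(k)=\frac{k^{p_i}+1}{k^{p_i}-1}.
$$

\begin{lemma}\label{lem:roots}
For generic $\beta\in\C^3$, the function $\Phi$ has exactly $2h$ zeros different from $-1$. They are simple and have the form $k_1^{\pm1},\dots,k_h^{\pm1}$, where $k_1,\dots,k_h$ are multiplicatively independent.
\end{lemma}

\begin{proof}[Proof of lemma]
The poles of $\Phi$ are simple and lie at those $\zeta$ for which $\zeta^{p_i}=1$ for some $i$. The residue at $\zeta$ is $2\zeta\sum\beta_i/p_i$, the sum being taken over these $i$. By inclusion--exclusion there are $N-d_1-d_2-d_3+1$ poles. Also $\Phi(1/k)=-\Phi(k)$ and $\Phi(\infty)=\sum\beta_i\ne0$.

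The functions $T_i$ have a common zero only if $d_0=2$, and then it is $k=-1$. If $d_0=1$, this point is a pole of $\Phi$. By Bertini's theorem, a multiple zero of a generic member of a linear system on the line is a multiple zero of all its members. The identity
\begin{equation}\label{riccati}
2k\,\frac{d}{dk}(p_iT_i)=p_i^2-(p_iT_i)^2
\end{equation}
shows that our system has no such point. So all zeros are simple, and by (\ref{h}) exactly $2h$ of them differ from $-1$. They form reciprocal pairs, and none of them is constant in $\beta$.

Next we study the monodromy of these $2h$ zeros. The pairs $(\beta,k)$ with $\Phi(k)=0$, where $k\in\C^*$ is neither a pole nor $-1$, form a vector bundle over a punctured line. This variety is irreducible, so the monodromy is transitive.

Now take a generic point of the plane $\sum\beta_i/p_i=0$. All poles except $k=1$ survive, and $\sum\beta_i\ne0$ because the $p_i$ are not all equal. The functions $\Phi$ in this plane are spanned by the differences $p_iT_i-p_jT_j$. By (\ref{riccati}), a common multiple zero $k\ne1$ of these differences would force $p_1=p_2=p_3$. Thus all zeros other than $1$ are simple. Near $k=1$, with $k=e^{2y}$, we have
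$$
\Phi=\frac1y\sum\frac{\beta_i}{p_i}+\frac y3\sum\beta_ip_i+O(y^3),
$$
and $\sum\beta_ip_i\ne0$ at our point. Hence a small loop around the plane interchanges the two members of one reciprocal pair and fixes all other zeros. By transitivity, every pair can be inverted alone.

Suppose that $\prod k_r^{m_r}=1$ holds on an open set of $\beta$, with $m_r\in\Z$. Inverting $k_r$ alone gives $k_r^{2m_r}=1$, and so $m_r=0$. Therefore each nontrivial relation holds only on a proper analytic subset.
\end{proof}

\begin{proof}[Proof of theorem]
Put $P=zw$ and $\Delta=w-z$. If $k$ is not a root of unity, then after clearing denominators (\ref{node}) becomes
\begin{equation}\label{linear}
P-\Delta\,a_iT_i(k)=a_i^2,\qquad i=1,2,3 .
\end{equation}
The determinant with rows $(1,\,a_i^2,\,a_iT_i(k))$ equals $\pm\Phi(k)$. So solvability of (\ref{linear}) implies $\Phi(k)=0$, and the converse holds unless the three numbers $a_iT_i(k)$ are equal.

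Take $k=k_r$ from Lemma \ref{lem:roots}, so that i) holds. If the $a_iT_i(k)$ had a common value $c$, then $a$ would lie in the two-parameter family $a_i=c/T_i(k)$, which is not the case for generic $a$. Hence (\ref{linear}) has a solution, and it yields a pair $(z_r,w_r)$.

By (\ref{linear}), the triple $(P,\Delta,k)$ determines $a$ up to finitely many choices. Hence each of the equations $P=0$, $\Delta=0$, $\Delta^2+4P=0$ also confines $a$ to a set of dimension at most two. We conclude that $z_rw_r\ne0$ and $z_r\ne\pm w_r$. The relation
$$
(z+a_i)(w-a_i)=k^{p_i}(z-a_i)(w+a_i)
$$
shows that if one of $z,w$ equals $\pm a_i$, then $z=w$, which is excluded.

Since $s^0_i(-z)=1/s^0_i(z)$, each of the four points $\pm z_r,\pm w_r$ is related to another of them by (\ref{node}) with $k=k_r^{\pm1}$. If the quadruples for $r\ne r'$ had a common point, then (\ref{node}) would be solvable with $k=k_r^{\pm1}k_{r'}^{\pm1}$ for some choice of signs. This number would be a zero of $\Phi$, contrary to Lemma \ref{lem:roots}. This proves ii).

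Finally, $(P,\Delta)$ are local coordinates because $z+w\ne0$, and the equations (\ref{node}) and (\ref{linear}) differ by nonvanishing factors. Using $\Delta a_iT_i=P-a_i^2$, we find that the Jacobian of (\ref{linear}) is
$$
\det\bigl(1,\,a_iT_i,\,\Delta a_iT_i'\bigr)=-\det\bigl(1,\,a_i^2,\,a_iT_i'\bigr)=\mp\Phi'(k_r)\ne0 .
$$
This proves iii).
\end{proof}

\section{Algebraic-geometric solutions}

\subsection{Opening the double points}

Fix a generic $a$ and the solutions given by Theorem \ref{thm:nodes}. Now let $a,z_r,w_r,k_r$ vary near these values, and take small nonzero $t_1,\dots,t_h$. Set
$$
(z_{r+h},\,w_{r+h},\,t_{r+h})=(-w_r,\,-z_r,\,t_r).
$$
These data define a Schottky group with generators $\gamma_1,\dots,\gamma_{2h}$ and a curve $\Gamma$ of genus $2h$. We use the functions $E(z;b,b')$, $f_r(z)$ and the multipliers $Q_{rr'}$ recalled in the Appendix. The involution $\sigma(z)=-z$ satisfies $\sigma\gamma_r\sigma=\gamma_{r+h}^{-1}$, and substituting this in the product for $f_{r+h}$ gives $f_{r+h}(z)=1/f_r(-z)$. For $1\le r,r'\le h$ put
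$$
W_r=f_rf_{r+h},\qquad q_{rr'}=Q_{rr'}Q_{r+h,r'},\qquad s_i(z)=E(z;-a_i,a_i).
$$
At $t=0$ the function $s_i$ becomes $s^0_i$.

\begin{lemma}\label{lem:sym}
These functions have the following properties:
\begin{itemize}
\item[i)] both $\gamma_r$ and $\gamma_{r+h}$ multiply $W_{r'}(z)$ by $q_{r'r}$, and $E(z;-b,b)$ by $W_r(-b)=1/W_r(b)$;
\item[ii)] $W_r(0)=W_r(\infty)=1$, $s_i(\infty)=1$, and $s_i(0)=-1$;
\item[iii)] $q_{rr'}=q_{r'r}$, and the quantities $q_{rr}/t_r$ and $q_{rr'}$, $r\ne r'$, are holomorphic and nonzero near $t=0$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $W_r(z)=f_r(z)/f_r(-z)=f_{r+h}(z)/f_{r+h}(-z)$. This gives the multipliers of $E$, the values of $W_r$ at $0$ and $\infty$, and the identity $W_r(-z)=1/W_r(z)$.

If $\gamma_r$ multiplies a function $f(z)$ by $c$, then $\gamma_{r+h}$ multiplies $f(-z)$ by $1/c$, and the same holds with $r$ and $r+h$ interchanged. For $f=W_{r'}$ this completes i). For $f=f_{r'+h}$ it gives $Q_{r'+h,r}=Q_{r',r+h}$, so the symmetry of $q$ follows from that of $Q$. The rest of iii) follows from the Appendix and Theorem \ref{thm:nodes} ii).

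Finally, $s_i(z)s_i(-z)$ is invariant under the group and has no poles, so it equals its value $1$ at infinity. Thus $s_i(0)=\pm1$, and the sign is found by letting $t\to0$.
\end{proof}

We want $(s_1,s_2,s_3)$ to serve as spectral parameters, so this triple must be single-valued on $\Gamma$ modulo trivial scalings. By Lemma \ref{lem:sym}, this amounts to the {\it closing conditions}
\begin{equation}\label{closing}
W_r(-a_i)=k_r^{p_i},\qquad 1\le r\le h,\quad 1\le i\le3 .
\end{equation}
At $t=0$ one has $W_r(-a_i)=s^0_i(z_r)/s^0_i(w_r)$, so the system splits into $h$ copies of (\ref{node}). By Theorem \ref{thm:nodes} iii) and the implicit function theorem, (\ref{closing}) determines $z_r,w_r,k_r$ as holomorphic functions of $(a,t)$ near our base point. From now on they are chosen in this way.

\subsection{Floquet--Bloch solutions}

For $Y\in(\C^*)^h$ define
\begin{equation}\label{theta}
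\Theta(Y)=\sum_{\nu\in\Z^h}\ \prod_rq_{rr}^{\nu_r(\nu_r-1)/2}\prod_{r<r'}q_{rr'}^{\nu_r\nu_{r'}}\;Y^\nu .
\end{equation}
The series converges for small $t$ by Lemma \ref{lem:sym} iii). Up to a shift of the argument, it is the Prym theta function of $(\Gamma,\sigma)$. Below, products of vectors are taken componentwise, and we write $k=(k_r)$, $W=(W_r)$, $q_r=(q_{1r},\dots,q_{hr})$. Shifting $\nu_r$ by one in (\ref{theta}) gives
\begin{equation}\label{quasi}
\Theta(q_rY)=Y_r^{-1}\,\Theta(Y).
\end{equation}

\begin{theorem}\label{thm:floquet}
Let $\tau_n=\Theta(k^nY)$ and $c_{ij}=s_j(a_i)$. Then $c_{ij}=-c_{ji}$, and for generic $Y$ the functions
$$
\varphi_n(z)=\Theta\bigl(k^nY\,W(z)\bigr)/\tau_n
$$
solve (\ref{lax}) with $x=\tau$ and $s_i=s_i(z)$. For every $Y$, the sequence $\tau$ satisfies (\ref{GR}) with $\alpha_i=\prod_{j\ne i}c_{ij}$.
\end{theorem}

The proof requires a uniqueness statement. Let $\F_Y$ be the line bundle on $\Gamma$ whose sections are the functions $f$ with
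$$
f(\gamma_rz)=f(\gamma_{r+h}z)=\bigl(Y_rW_r(z)\bigr)^{-1}f(z),\qquad 1\le r\le h .
$$
The next lemma uses an argument of Mumford \cite{Mum}.

\begin{lemma}\label{lem:unique}
For generic $Y$ one has $\dim H^0(\F_Y)=1$.
\end{lemma}

\begin{proof}[Proof of lemma]
The function $W_r$ has winding number $-1$ along each of the circles $C_r$ and $C_{r+h}$ from the Appendix. The argument principle in the fundamental domain therefore gives $\deg\F_Y=2h$. By the Riemann--Roch theorem, $\dim H^0(\F_Y)=1+\dim H^0(K_\Gamma\otimes\F_Y^{-1})$.

Choose $Y$ for which $m=\dim H^0(\F_Y)$ is minimal, and suppose that $m\ge2$. For a generic point $b$, some section of $K_\Gamma\otimes\F_Y^{-1}$ does not vanish at $-b$, and some section of $\F_Y$ does not vanish at $b$. Hence allowing a simple pole at $-b$ adds no sections to $\F_Y$, and imposing a zero at $b$ then leaves $m-1$ of them. By Lemma \ref{lem:sym} i), multiplication by $E(z;-b,b)$ identifies the resulting space with $H^0(\F_{YW(b)})$. This contradicts minimality. So $m=1$, and the lemma follows by semicontinuity.
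\end{proof}

\begin{proof}[Proof of theorem]
For generic $Y$ all $\tau_n$ are nonzero, and the conclusion of Lemma \ref{lem:unique} holds for every $\F_{k^nY}$. By (\ref{quasi}), $\varphi_n$ is a holomorphic section of this bundle, and hence spans its sections. Lemma \ref{lem:sym} and (\ref{closing}) give
\begin{equation}\label{values}
\varphi_n(0)=\varphi_n(\infty)=1,\qquad \varphi_n(a_i)=\tau_{n-p_i}/\tau_n .
\end{equation}
They also show that $\gamma_r$ and $\gamma_{r+h}$ multiply $s_i$ by $k_r^{p_i}$.

Define $u^{ij}_n$ by (\ref{weights}) with $x=\tau$, without assuming antisymmetry. Then
$$
f=s_is_j\varphi_{n+p_i+p_j}-\varphi_n-u^{ij}_ns_i\varphi_{n+p_i}-u^{ji}_ns_j\varphi_{n+p_j}
$$
is a section of $\F_{k^nY}$ with at most simple poles at $a_i$ and $a_j$. By (\ref{values}),
$$
s_j(a_i)\,\varphi_{n+p_i+p_j}(a_i)=c_{ij}\,\frac{\tau_{n+p_j}}{\tau_{n+p_i+p_j}}=u^{ij}_n\,\varphi_{n+p_i}(a_i).
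$$
So the pole at $a_i$ cancels, and likewise the pole at $a_j$. Thus $f=c\,\varphi_n$ for a constant $c$. Evaluation at $\infty$ gives $c=-u^{ij}_n-u^{ji}_n$, and evaluation at $0$ gives $c=u^{ij}_n+u^{ji}_n$. Hence $c=0$ and $c_{ji}=-c_{ij}$, and the equality $f=0$ is (\ref{lax}).

The function $s_1\varphi_{n+p_1}$ has a pole at $a_1$, while $s_2\varphi_{n+p_2}$ does not. By Proposition \ref{prop:lax}, the sequence $\tau$ satisfies (\ref{GR}). This extends to all $Y$ by continuity.
\end{proof}

\subsection{The inverse spectral map}

Combining Theorem \ref{thm:floquet} with the symmetries of Section \ref{sec:review}, we obtain solutions
\begin{equation}\label{family}
x_n=C^{n^2}B^n\,g^{(0)}_ng^{(1)}_ng^{(2)}_ng^{(3)}_n\,\Theta(k^nY),\qquad
\alpha_i=C^{2p_i(N-p_i)}\prod_{j\ne i}c_{ij}.
\end{equation}

\begin{theorem}\label{thm:open}
The points $(\alpha_1,\alpha_2,\alpha_3,x_0,\dots,x_{N-1})$ given by (\ref{family}) fill a nonempty open subset of $\C^{N+3}$.
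\end{theorem}

\begin{proof}
Introduce variables $\eps_r,\eta_r$ by $Y_r=\eps_r$ and $t_r=\eps_r\eta_r$. The $\nu$th term of $\tau_n$ is
$$
k^{n\nu}\prod_r\eps_r^{\nu_r(\nu_r+1)/2}\,\eta_r^{\nu_r(\nu_r-1)/2}
$$
times a nonvanishing holomorphic factor, which is bounded by ${\rm const}^{|\nu|^2}$. The displayed monomial has degree $|\nu|^2=\sum\nu_r^2$ in $(\eps,\eta)$. Therefore each $\tau_n$ is holomorphic in $(a,\eps,\eta)$ in a fixed neighbourhood of $\eps=\eta=0$, and
\begin{equation}\label{expansion}
\tau_n=1+\sum_r\bigl(\eps_rk_r^n+\hat q_r\eta_rk_r^{-n}\bigr)+\dots,\qquad \hat q_r=(q_{rr}/t_r)\big|_{t=0}\ne0,
\end{equation}
where the dots stand for terms of degree at least two.

We claim that the map from $(a,C,B,g^{(i)},\eps,\eta)$ to $\C^{N+3}$ is a submersion at $C=B=1$, $g^{(i)}\equiv1$, $\eps=\eta=0$. At this point the $c_{ij}$ are given by (\ref{rational}). Since $a$ is generic, its variations produce all $\delta\alpha$ with $\sum\delta\alpha_i=0$. The derivative of $\sum\alpha_i$ in $C$ is $2\sum\alpha_ip_i(N-p_i)$, which is nonzero at a generic point of the plane $\sum\alpha_i=1$. Thus $a$ and $C$ produce all variations of $\alpha$.

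The remaining variables do not change $\alpha$ to first order. By (\ref{expansion}), they produce the variations
$$
\delta x_n=n,\qquad \delta x_n=\zeta^n\quad(\zeta^{d_i}=1\text{ for some }i),\qquad \delta x_n=k_r^{\pm n}.
$$
There are $1+(d_0+d_1+d_2+d_3-3)+2h=N$ of them. The numbers $\zeta$ and $k_r^{\pm1}$ are distinct by Theorem \ref{thm:nodes} i), and $\zeta=1$ is among them. So the values of these variations at $n=0,\dots,N-1$ form a nonsingular confluent Vandermonde matrix. This proves the claim.

The map is then open near this point, and we restrict it to the nearby parameters with all $\eps_r\eta_r\ne0$.
\end{proof}

\section{The rank of Gale--Robinson sequences}

\begin{theorem}\label{thm:rank}
For $e=0,1$, the general Gale--Robinson sequence has
$$
R_e=2^h\prod_{i=0}^3\rho_e(d_i).
$$
For any Gale--Robinson sequence over any field, $R_e$ is at most this number.
\end{theorem}

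\begin{proof}
By Lemma \ref{lem:spec}, only the first statement needs a proof.

{\it The upper bound.} Write the $\nu$th term of (\ref{theta}) as $\exp L(\nu)$, where $L$ is a quadratic polynomial. Then
$$
\tau_{m+n+e}\,\tau_{m-n}=\sum_{\nu,\nu'}\exp\bigl(L(\nu)+L(\nu')\bigr)\,k^{e\nu}\,k^{m(\nu+\nu')}\,k^{n(\nu-\nu')}.
$$
By the parallelogram law, the factor $\exp(L(\nu)+L(\nu'))\,k^{e\nu}$ is a function of $\nu+\nu'$ times a function of $\nu-\nu'$. These two vectors run over all pairs that are congruent modulo $2$. Collecting the terms by their common class in $(\Z/2)^h$, we get a sum of $2^h$ products of a function of $m$ and a function of $n$. (This is the classical addition formula.) Thus $R_e(\tau)\le2^h$, and by Lemma \ref{lem:periodic} the sequences (\ref{family}) have $R_e\le2^h\prod\rho_e(d_i)$.

Now take a minor of larger size for the general sequence $X$. It is a rational function on $\C^{N+3}$ and involves the terms $X_n$ from a finite interval, which we may assume to contain $0,\dots,N-1$. On a dense open part of the set from Theorem \ref{thm:open}, all terms of this interval are defined and nonzero, and hence agree with (\ref{family}). The minor vanishes there, so it vanishes identically.

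{\it The lower bound.} Put $\eta=0$ in the proof of Theorem \ref{thm:open}, keeping $a$ generic. Only the terms with $\nu\in\{0,1\}^h$ survive, and we obtain a soliton solution of (\ref{GR}):
$$
\tau_n=\sum_{\nu\in\{0,1\}^h}A_\nu\,k^{n\nu}.
$$
For generic small $\eps$, all $A_\nu$ and all $\tau_n$ are nonzero. Write
$$
\tau_{m+n+e}\,\tau_{m-n}=\sum_{\mu,\mu'}M_{\mu\mu'}\,k^{m\mu}k^{n\mu'},\qquad
M_{\nu+\nu',\,\nu-\nu'}=A_\nu A_{\nu'}k^{e\nu},
$$
the other entries of $M$ being zero. The submatrix with $\mu,\mu'\in\{0,1\}^h$ is diagonal, since a nonzero entry requires $\mu\equiv\mu'$ modulo $2$. Its diagonal entries $A_\mu A_0k^{e\mu}$ are nonzero, so $\operatorname{rank}M\ge2^h$.

Let $x=g\tau$, where $g$ attains the maximum in Lemma \ref{lem:periodic}. By Theorem \ref{thm:nodes} i), no $k^\mu$ with $\mu\ne0$ is a root of unity. Hence the sequences $m\mapsto k^{m\mu}\zeta^m$, for $\mu\in\Z^h$ and roots of unity $\zeta$, are linearly independent. Expand $x_{m+n+e}x_{m-n}$ in these sequences with respect to both $m$ and $n$. The coefficient matrix is the Kronecker product of $M$ and the coefficient matrix of $g_{m+n+e}g_{m-n}$. Thus $R_e(x)\ge2^hR_e(g)$, and Lemma \ref{lem:spec} transfers this bound to the general sequence.
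\end{proof}

\begin{remark}
The two-term recurrences
$$
x_nx_{n+N}=\alpha_1x_{n+p_1}x_{n+N-p_1}+\alpha_2x_{n+p_2}x_{n+N-p_2},\qquad p_1<p_2\le N/2,
$$
are included by taking $p_3=N-p_1-p_2$ and $\alpha_3=0$. The bounds also hold for sequences with zero terms that are obtained by evaluating the Laurent polynomials $X_n$, since the minors vanish identically.
\end{remark}

\section{Ramifications: periodicity and longer recurrences}

\subsection{Periodicity modulo an integer}

\begin{theorem}\label{thm:periodic}
Let $x$ be a Gale--Robinson sequence of integers and let $M\ge1$. Then there is $T\ge1$ such that $x_{n+T}\equiv x_n\pmod M$ for all sufficiently large $n$.
\end{theorem}

The passage from finite rank to periodicity is due to Ustinov \cite{Ust}. We include a short argument for completeness.

\begin{proof}
We may assume that $M=\ell^b$ with $\ell$ prime. Let $v=\liminf_{n\to+\infty}\operatorname{ord}_\ell x_n$. If $v=\infty$, then $x_n\equiv0$ for large $n$. Otherwise the numbers $y_n=x_n/\ell^v$ are integers for $n\ge n_1$, and infinitely many of these are prime to $\ell$.

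By Theorem \ref{thm:rank}, the rows of $(x_{m+n+e}x_{m-n})$ span a finite-dimensional space over $\Q$. Restriction to a suitable finite set of columns is injective on this space, so the rows generate a finitely generated group. Hence there are only finitely many different rows modulo $\ell^{2v+b}$. Choose $L$ such that, for $e=0$ and for $e=1$, two rows that are congruent modulo $\ell^{2v+b}$ in the columns $|n|\le L$ are congruent in all columns.

By the pigeonhole principle, there are $u\ge n_1$ and $T\ge1$ such that $y_u$ is prime to $\ell$ and
\begin{equation}\label{cong}
y_i\equiv y_{i+T}\pmod{\ell^b}
\end{equation}
for $u\le i\le u+2L+1$. Suppose that (\ref{cong}) holds for $u\le i<w$, where $w\ge u+2L+2$. Write $u+w=2m+e$ with $e\in\{0,1\}$. For $|n|\le L$, both $m+n+e$ and $m-n$ lie in $[u,w-1]$. So the rows $m$ and $m+T$ are congruent in these columns, and therefore in the column $n=m-u$. This means that
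$$
y_wy_u\equiv y_{w+T}\,y_{u+T}\pmod{\ell^b}.
$$
Since $y_u\equiv y_{u+T}$ is invertible modulo $\ell^b$, we get (\ref{cong}) for $i=w$. By induction it holds for all $i\ge u$.
\end{proof}

\begin{remark}
By splitting $x$ into subsequences, one sees that the theorem also holds when the $p_i$ have a common factor. A preperiod cannot be avoided in general: the type $(1,1,1)$ with unit coefficients and unit initial values gives $x_n=3^{\lfloor(n-1)^2/4\rfloor}$.
\end{remark}

\subsection{Recurrences with four or more terms}

\begin{theorem}\label{thm:infinite}
If $|S|\ge4$, then the general solution of (\ref{somos}) has $R_0=\infty$.
\end{theorem}

We show that finite rank would imply Hirota's three-soliton condition \cite{Hir}, and that this condition fails. Choose four elements of $S$ and set the other coefficients to zero. Let $m_0=N$, and let $m_1,\dots,m_4$ be the values of $N-2p$ at the chosen elements. The recurrence is encoded by the even function
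$$
F(y)=\sum_{i=0}^4b_i\cosh(m_iy),
$$
its four coefficients being $-b_i/b_0$. For $\mathbf y=(y_1,y_2,y_3)$ put
$$
A_{ij}=-F(y_i-y_j)/F(y_i+y_j)
$$
and
\begin{align*}
H={}&A_{12}A_{13}A_{23}\,F(y_1+y_2+y_3)+A_{12}\,F(y_1+y_2-y_3)\\
&+A_{13}\,F(y_1-y_2+y_3)+A_{23}\,F(-y_1+y_2+y_3).
\end{align*}
Let $e_1,e_2,e_3$ be the standard basis of $\Z^3$.

\begin{lemma}\label{lem:hirota}
One can choose $\mathbf y$ and the $b_i$, with $b_0\ne0$, so that:
\begin{itemize}
\item[i)] the numbers $k_i=\exp(2y_i)$ are multiplicatively independent;
\item[ii)] for $\nu\in\Z^3$, one has $F(\nu\cdot\mathbf y)=0$ exactly when $\nu\in\{0,\pm e_1,\pm e_2,\pm e_3\}$;
\item[iii)] $H\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of lemma]
Regard $F$ as an entire function of $y^2$. Require that its successive divided differences at the nodes $0,y_1^2,y_2^2,y_3^2,0$ be $0,0,0,0,1$. At $\mathbf y=0$ this is a Vandermonde system, with solution $b_i=8!/\prod_{j\ne i}(m_i^2-m_j^2)$. So it determines nonzero $b_i$, holomorphic in $\mathbf y$ on a small ball, and
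$$
F(y)=U\cdot y^2\prod_{i=1}^3(y^2-y_i^2),
$$
where $U$ is holomorphic in $(y,\mathbf y)$ and equals $1$ at $y=0$. The terms of lowest degree show that $F(\nu\cdot\mathbf y)$ vanishes identically in $\mathbf y$ only for the listed $\nu$.

Next take $\mathbf y=\delta\,(1,2,4)$ and let $\delta\to0$. Then $\delta^{-8}F(\delta y)$ tends to
$$
F_*(y)=y^2(y^2-1)(y^2-4)(y^2-16).
$$
Hence $A_{12},A_{23}\to0$ and $\delta^{-8}H\to-F_*(3)^2/F_*(5)\ne0$. Thus $H$ is not identically zero, and a generic $\mathbf y$ in the ball has all three properties.
\end{proof}

\begin{proof}[Proof of theorem]
We look for a solution $x_n=\tau(k^nZ)$, where $\tau=\sum c_\nu Z^\nu$ is a formal power series in $Z=(Z_1,Z_2,Z_3)$. The recurrence is equivalent to the equations
\begin{equation}\label{hirota}
\sum_{\nu+\nu'=\mu}c_\nu c_{\nu'}\,F\bigl((\nu-\nu')\cdot\mathbf y\bigr)=0,\qquad \mu\in\Z_{\ge0}^3 .
\end{equation}
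Set $c_0=c_{e_1}=c_{e_2}=c_{e_3}=1$. By Lemma \ref{lem:hirota} ii), the equations for $\mu=0,e_1,e_2,e_3$ hold, and the others determine the remaining $c_\mu$ recursively. In particular, $c_{je_i}=0$ for $j\ge2$, and $c_{e_i+e_j}=A_{ij}$ for $i\ne j$. All $x_n$ are nonzero elements of the fraction field of $\C[[Z]]$.

Suppose that the general solution has $R_0=R<\infty$. We first show that $\tau$ is a polynomial. Write
$$
P_n(Z)=\tau(k^nZ)\,\tau(k^{-n}Z)=\sum_\mu P_{n,\mu}Z^\mu,
$$
so that $x_{m+n}x_{m-n}=P_n(k^mZ)$. By Lemma \ref{lem:spec}, for any $R+1$ indices $n$ there are series $\lambda_n=\sum\lambda_{n,\nu}Z^\nu$, not all zero, with $\sum_n\lambda_n(Z)P_n(k^mZ)=0$ for all $m$. Compare the coefficients of each monomial and use the independence of the sequences $m\mapsto k^{m\mu}$. This gives $\sum_n\lambda_{n,\nu}P_{n,\mu}=0$ for all $\nu$ and $\mu$. Thus the complex matrix $(P_{n,\mu})$ has rank at most $R$.

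For fixed $\mu$, the entry $P_{n,\mu}$ is a finite combination of exponentials in $n$, in which $k^{n\mu}$ has coefficient $c_\mu$. A finite-dimensional space of such combinations involves only finitely many exponentials. Hence $\tau$ is a polynomial.

Let $\nu$ be a vertex of the Newton polytope of $\tau$, and let $\nu'$ be the nearest point of the support of $\tau$ on an edge issuing from $\nu$. For $\mu=\nu+\nu'$, equation (\ref{hirota}) reduces to $F((\nu-\nu')\cdot\mathbf y)=0$, so $\nu-\nu'=\pm e_i$. All edges are therefore parallel to the coordinate axes, and the polytope is a box. Since $c_{je_i}=0$ for $j\ge2$, it is the unit cube.

Now equation (\ref{hirota}) for $\mu=(2,1,1)$ gives $c_{(1,1,1)}=A_{12}A_{13}A_{23}$. For $\mu=(1,1,1)$ it then gives $H=0$, contrary to Lemma \ref{lem:hirota}.
\end{proof}

Theorem \ref{thm:infinite} concerns the general solution and does not exclude special solutions of finite rank. For recurrences that do not split, our results leave one case of the general solution undecided.

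\begin{problem}
Suppose that $|S|=3$ and that (\ref{somos}) is not of the form (\ref{GR}). Must its general solution have infinite rank?
\end{problem}

\section{Appendix: Schottky uniformization}

We state the classical facts used above; see \cite[Ch.~XII]{Baker} and \cite[Ch.~5]{BBEIM}. Let $z_r,w_r$, $1\le r\le g$, be $2g$ distinct complex numbers, and define M\"obius maps $\gamma_r$ by
$$
\frac{\gamma_rz-z_r}{\gamma_rz-w_r}=t_r\,\frac{z-z_r}{z-w_r}.
$$
For all sufficiently small nonzero $t_r$ the following statements hold.

\begin{enumerate}
\item The $\gamma_r$ freely generate a Schottky group $G$. A fundamental domain is the exterior of $2g$ disjoint small circles: $C_r$ around $w_r$ and $\gamma_rC_r$ around $z_r$. The quotient $\Gamma$ of the domain of discontinuity by $G$ is a compact Riemann surface of genus $g$.

\item For distinct finite points $b,b'$ inside the fundamental domain, the products
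$$
E(z;b,b')=\prod_{\gamma\in G}\frac{z-\gamma b}{z-\gamma b'},\qquad
f_r(z)=\prod_{\gamma\in G/\langle\gamma_r\rangle}\frac{z-\gamma z_r}{z-\gamma w_r}
$$
converge on the domain of discontinuity and equal $1$ at $z=\infty$. The zeros and poles of $E$ are simple and form the orbits of $b$ and $b'$, respectively. The function $f_r$ has no zeros or poles, and its winding number along the counterclockwise circle $C_{r'}$ is $-\delta_{rr'}$.

\item There are constants $Q_{rr'}=Q_{r'r}$ such that
$$
f_r(\gamma_{r'}z)=Q_{rr'}f_r(z),\qquad
E(\gamma_rz;b,b')=\frac{f_r(b)}{f_r(b')}\,E(z;b,b').
$$

\item Keep $z,b,b'$ away from the points $z_r,w_r$, with $z\ne b'$. Then $E$, $f_r$, $Q_{rr}/t_r$ and $Q_{rr'}$, $r\ne r'$, extend holomorphically in all variables to a neighbourhood of $t=0$. Their values at $t=0$ are, respectively,
$$
\frac{z-b}{z-b'},\qquad \frac{z-z_r}{z-w_r},\qquad 1,\qquad
\frac{(z_{r'}-z_r)(w_{r'}-w_r)}{(z_{r'}-w_r)(w_{r'}-z_r)} .
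$$
\end{enumerate}

\end{document}
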